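\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CB}{\mathscr{C}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\nar}{\mathrm{narrow}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Vertices}{Vert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{Higher Form and Higher Group Symmetries\\ via Mordell--Weil Torsion at Higher Rank}
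\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian and Wang conjectured that the 2-group symmetry of a 5D SCFT on a circle is the Mordell--Weil torsion of its special geometry, and that the narrow torsion sections form its 1-form symmetry. We prove both statements for every toric Calabi--Yau threefold of rank $r\geq2$ and determine the whole Mordell--Weil group at all masses. More generally, we treat any Seiberg--Witten geometry given by smooth connected curves in the complement of an anticanonical divisor of a rational surface, as arises from 5-brane webs with 7-branes. There the 1-form statement always holds, and the 2-group statement holds outside two explicit classes of hyperelliptic geometries. A rank-5 web shows that an exception is needed. Our result replaces the large radius monodromy, whose answer depends on the choice of mass parameters, by the invariants of the full monodromy group. For $SU(2)_0\times SU(2)_0$ this turns a split extension $\Z_6$ into the non-split extension $\Z_8$.
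\end{abstract}

\section{Introduction and summary}

The generalized global symmetries~\cite{GKSW} of a 5D SCFT can be computed from its string theory realization. The 1-form symmetry $\Gamma^{(1)}$ is fixed by the gauge charges of the particles on the Coulomb branch (CB)~\cite{MSW,ADGH,BS}. Including their flavor charges gives an exact sequence of finite abelian groups~\cite{ABOS,DGS,CHHT}
\begin{equation}\label{eq:SES}
0\to\Gamma^{(1)}\to\cE\to\cF\to0 .
\end{equation}
Here $\cF$ is a central subgroup of the simply connected non-abelian flavor group $G_F$. The global form of the flavor group is $G_F/\cF$, and the extension determines the 2-group. These data have recently also been studied with quivers~\cite{CCHM}, blow-up equations~\cite{HM} and line operators in brane webs~\cite{ACKY}.

On a circle the theory is described by a special geometry, which is a family of abelian varieties over the CB. One would like to recover~\eqref{eq:SES} from this family alone. In rank one, Closset and Magureanu~\cite{CM1,CM2} matched~\eqref{eq:SES} with the torsion of the Mordell--Weil group $\Phi$, the group of rational sections. The relation between $\Phi$ and flavor symmetry was studied in~\cite{CC,Cecotti}.

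At higher rank, Tian and Wang~\cite{TW} identified $\Gamma^{(1)}$ and $\cE$ with two groups $\cG_u$ and $\cG_{um}$ of phase rotations that induce the large radius monodromy of the B-model. As they observed, $\cG_{um}$ depends on the choice of mass parameters. They also proposed an intrinsic statement, namely that
\begin{equation}\label{eq:conj}
\Phi_\tor\cong\cE,\qquad \Phi_\nar\cong\Gamma^{(1)}
\end{equation}
at masses that minimize the rank of $\Phi$. Here $\Phi_\nar$ consists of the torsion sections that meet the identity components of the singular fibers at finite distance. To our knowledge this conjecture has remained open. The closest work is~\cite{FLNS}, which applies rank-one methods to pure $\mathfrak{su}(3)$ and $\mathfrak{su}(4)$ on loci where the Jacobian is isogenous to a product of elliptic curves.

We study~\eqref{eq:conj} for all Seiberg--Witten (SW) geometries given by smooth connected curves of genus $r\geq2$ in the complement of an anticanonical divisor of a rational surface. Our results are the following.
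\begin{enumerate}
\item At all masses, $\Phi_\nar=\Gamma^{(1)}$. Outside two explicit hyperelliptic classes, also $\Phi_\tor=\cE$, where $\cE$ refers to the unbroken flavor algebra, and $\Phi$ has a closed lattice formula (Theorem~\ref{thm:main}). These are equalities of subgroups of the Jacobian.
\item The exceptional classes contain no toric geometry. For every toric Calabi--Yau threefold (CY3) of rank $r\geq2$, the conjecture~\eqref{eq:conj} holds at every mass that minimizes the rank. There $\Phi$ is the divisor class group of the CY3 singularity, after at most one Hanany--Witten rearrangement (Theorem~\ref{thm:toric}).
\item There is an exceptional web of rank 5 with $\cE=\Z_5$ and a section of order two. So the first statement of~\eqref{eq:conj}, with the flavor algebra carried by the 7-branes, fails for general webs.
\end{enumerate}
The statements about $\Phi$ are mathematical theorems. Their physical reading uses the usual identification of charges with wrapped M2-branes, which we spell out in Sections~\ref{sec:motivation} and~\ref{sec:charges}.

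Two mathematical results precede ours. Woolf~\cite{Woolf} proved that rational sections of the relative Picard variety of a base point free linear system come from the ambient variety, provided that the non-integral members have codimension at least two. We use his viewpoint, but that hypothesis fails for our linear systems, and the 2-group is carried by the reducible fibers in codimension one. In the toric case, the group we find at the massless point is known as the cluster modular group of the dimer model~\cite{FM,GI}. It acts through translations by divisors supported at the punctures of the curve. We show that such divisors give all sections, and we find all relations among them.

In Section~\ref{sec:motivation} we explain what the large radius monodromy misses. In Section~\ref{sec:geometry} we express~\eqref{eq:SES} through the surface that contains the SW curves and study how these curves degenerate. Section~\ref{sec:main} contains the main results, followed by toric and non-toric examples. Section~\ref{sec:limits} gives the counterexample and sharp bounds on the toric symmetry groups, and we conclude in Section~\ref{sec:conclusion}. Two geometric lemmas are proved in the appendices.

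\section{Motivation from the large radius monodromy}\label{sec:motivation}

Let $\Delta$ be a convex lattice polygon with $r$ interior points. Let $X_\Delta$ be the associated toric CY3 singularity and $M_6$ a crepant resolution. The mirror curve is
\begin{equation}\label{eq:mirror}
\cH=\sum_{v\in\Delta\cap\Z^2}a_v\chi^v=0,\qquad \chi^{(i,j)}=x^iy^j .
\end{equation}
The interior coefficients are the Coulomb parameters $u_1,\dots,u_r$. The boundary coefficients, which are non-zero at the vertices, encode the masses.

For a set $S$ of lattice points not on a line, let $\langle S\rangle$ be the lattice generated by their differences, and define
\begin{equation}\label{eq:GS}
\cG(S)=\{\lambda:\Z^2\to\mathbb{R}/\Z\ \text{affine},\ \lambda|_S=0\}\cong\Hom(\Z^2/\langle S\rangle,U(1)).
\end{equation}
Intersection with the toric divisors $\mathcal{D}_v$ gives an exact sequence
\begin{equation}
0\to H_2(M_6,\Z)\to\Z^{\Delta\cap\Z^2}\to\Z^3\to0,
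\end{equation}
where the last map sends the basis vector labeled by $v$ to $(1,v)$. Hence phases $\lambda_v\in\mathbb{R}/\Z$ obey
\begin{equation}\label{eq:neutral}
\sum_v\lambda_v\,\mathcal{D}_v\cdot\gamma=0\qquad\text{for all }\gamma\in H_2(M_6,\Z)
\end{equation}
if and only if $v\mapsto\lambda_v$ is affine.

In~\cite{TW}, three boundary coefficients $a_{v_1},a_{v_2},a_{v_3}$ are set to one. The group $\cG_{um}$ consists of the phase rotations of the other coefficients that obey~\eqref{eq:neutral}, and $\cG_u$ is the subgroup that rotates only the $u_i$. Writing $\partial\Delta$ for the set of boundary lattice points, we get
\begin{equation}
\cG_u=\cG(\partial\Delta),\qquad \cG_{um}=\cG(\{v_1,v_2,v_3\}).
\end{equation}
In M-theory, on the other hand, an edge of lattice length $\ell$ gives a flavor algebra $\mathfrak{su}(\ell)$ whose Cartan divisors are the points inside the edge. The group $\cE$ consists of the gauge and flavor rotations that act trivially on all M2-branes~\cite{ABOS}. This is again condition~\eqref{eq:neutral}, so that
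\begin{equation}\label{eq:Mtheory}
\Gamma^{(1)}=\cG(\partial\Delta)\ \subset\ \cE=\cG(\Vertices\Delta),
\end{equation}
a form of the rule in~\cite{DGS}.

The group $\cG_{um}$ can thus differ from $\cE$ for two reasons. First, its order is the normalized area of the triangle $v_1v_2v_3$, which is a choice. Second, the flavor algebra of the SCFT may be larger than the one displayed by the edges of $\Delta$.

There is a heuristic reason to expect the Mordell--Weil group to do better. A gauge rotation is a character of the electromagnetic charge lattice, and so is a point of the Jacobian of the SW curve. If it belongs to a symmetry of the theory, it should be invariant under every monodromy on the CB, and hence should define a section. The main work below is to prove the converse.

\section{Charges and defect lines from the Seiberg--Witten surface}\label{sec:geometry}

Section~\ref{sec:surface} introduces the class of geometries. In Section~\ref{sec:charges} we compute~\eqref{eq:SES} from the charge lattice, and in Section~\ref{sec:fibers} we isolate the exceptional cases. Homology has integer coefficients throughout.

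\subsection{The surface and the Coulomb branch}\label{sec:surface}

A \emph{SW triple} $(Y,D,\Sigma)$ consists of a smooth projective rational surface $Y$ over $\C$, an effective divisor $D\in|-K_Y|$, and a smooth connected compact curve
\begin{equation}
\Sigma\subset U:=Y\setminus D
\end{equation}
of genus $r\geq2$. The surface $U$ is holomorphic symplectic, and the theory lives on an M5-brane wrapping $\Sigma$. A triple describes the theory at fixed masses.

For a 5-brane web with 7-branes~\cite{AHK,BBT}, $Y$ is a toric surface blown up at one boundary point for each 7-brane, and $D$ is the strict transform of the toric boundary~\cite{AAB}. The positions of the points encode the masses. If $e_j$ is the exceptional class of the $j$-th 7-brane, then $\Sigma\cdot e_j$ is the number of 5-branes ending on it. Our proofs allow any $D$.

Set $L=\cO_Y(\Sigma)$, so that $L^2=2r-2>0$. By the Hodge index theorem, $L^\perp\subset\Pic(Y)$ is negative definite. The irreducible curves of $L$-degree zero are therefore linearly independent and finite in number. They include the components $D_a$ of $D$. By adjunction, any other such curve is a $(-1)$-curve meeting $D$ or a $(-2)$-curve in $U$.

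A $(-1)$-curve of this kind can be contracted without changing the SW curves. In a web it is a 7-brane that can be sent to infinity with nothing attached. \emph{We include in the definition of a SW triple that all of these have been contracted.} The $(-2)$-curves $R_i$ of degree zero form an ADE configuration $R$, and we put
\begin{equation}
V=U\setminus R .
\end{equation}

\begin{lemma}\label{lem:system}
The system $|L|$ is base point free of dimension $r$. Its members disjoint from $D$ form an affine space $\CB\cong\C^r$. The universal curve
\[
\cS=\{(x,u)\in U\times\CB:\ x\in\Sigma_u\}
\]
is a bundle of affine spaces over the complement of a finite subset of $U$.
\end{lemma}

The proof is in Appendix~\ref{app:system}. It follows that $\cS$ is smooth and that pullback gives isomorphisms
\begin{equation}\label{eq:Pic}
\Pic(U)\cong\Pic(\cS),\qquad\Pic(V)\cong\Pic(\cS_V),
\end{equation}
where $\cS_V$ is the preimage of $V$.

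The space $\CB$ is the CB, and $\pi:\cS\to\CB$ is a proper flat family of curves. Let $K=\C(u_1,\dots,u_r)$ and let $\Sigma_K$ be the generic fiber. The special geometry is the Jacobian fibration, and its Mordell--Weil group is
\begin{equation}
\Phi=\Jac(\Sigma_K)(K).
\end{equation}
For a prime divisor $B\subset\CB$, write $\cO_B\subset K$ for its local ring. A torsion section is \emph{narrow} if it lies in the identity component of the N\'eron model over $\cO_B$ for every $B$. This formulates the condition of~\cite{CM1,TW} without choosing a resolution.

Over the locus of smooth curves, the $n$-torsion points of the Jacobians form a finite unramified covering. Evaluation at $\Sigma$ therefore identifies $\Phi_\tor$ with the group of monodromy invariant torsion points of
\begin{equation}\label{eq:Jac}
\Jac(\Sigma)=\Hom(H_1(\Sigma),U(1)).
\end{equation}

\subsection{1-form and 2-group symmetries from the charge lattice}\label{sec:charges}

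We use two standard physical identifications. Particles are M2-branes ending on the M5-brane~\cite{HY,Mikhailov}, so their charge lattice is
\begin{equation}
\Lambda=H_2(U,\Sigma).
\end{equation}
The unbroken non-abelian flavor algebra $\mathfrak{g}_F$ is the ADE algebra of $R$. In a web this is the 7-brane algebra~\cite{DHIK}.

A particle $\gamma\in\Lambda$ has electromagnetic charge $\partial\gamma\in H_1(\Sigma)$. Its flavor weight is $w(\gamma)=(\gamma\cdot R_i)_i$, an element of the weight lattice $\Lambda_w$. The maximal torus of $G_F$ is $T_F=\Hom(\Lambda_w,U(1))$. As in~\cite{ABOS,CM1,TW} we define
\begin{equation}\label{eq:defE}
\cE=\{(k,z)\in\Jac(\Sigma)\times T_F:\ k(\partial\gamma)\,z(w(\gamma))=1\ \text{ for all }\gamma\in\Lambda\}.
\end{equation}
Taking $\gamma=R_i$ shows that $z$ is central. The kernel and image of $(k,z)\mapsto z$ are $\Gamma^{(1)}$ and $\cF$.

\begin{proposition}\label{prop:E}
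The map $(k,z)\mapsto k$ embeds $\cE$ in $\Jac(\Sigma)$. Restriction of line bundles to $\Sigma$ gives isomorphisms
\begin{equation}
\Pic(V)_\tor\cong\cE,\qquad\Pic(U)_\tor\cong\Gamma^{(1)}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $H_1(\Sigma)\to H_1(V)$ is onto. Otherwise some non-trivial connected finite cyclic covering $V'\to V$ is trivial over $\Sigma$. It is then trivial over every smooth $\Sigma_u$, since these curves are isotopic in $V$. But $V'$ is an irreducible variety, and the map $V'\to\PP^r$ given by $|L|$ has two-dimensional image. By Bertini's theorem~\cite[Theorem 3.3.1]{Laz}, the preimage of a general hyperplane is irreducible, a contradiction.

Duality gives $H_2(U,V)\cong H^2(R)=\Lambda_w$ and $H_1(U,V)\cong H^3(R)=0$. Comparing the long exact sequences of the pairs $(U,\Sigma)$ and $(U,V)$, we get an exact sequence
\begin{equation}
\Lambda\xrightarrow{(\partial,w)}H_1(\Sigma)\oplus\Lambda_w\longrightarrow H_1(V)\to0,
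\end{equation}
where the second map is $(a,b)\mapsto a-\partial b$. Hence $\cE=\Hom(H_1(V),U(1))$. The element $k$ is the restriction of a character to $H_1(\Sigma)$, and it determines the character by the first step. Moreover $z=1$ exactly when the character factors through $H_1(V)/\partial\Lambda_w=H_1(U)$.

The curves $D_a$ and $R_i$ are linearly independent, so the units on $V$ are constant. The Kummer sequence then identifies $\Hom(H_1(V),\mu_n)$ with $\Pic(V)[n]$, compatibly with restriction to $\Sigma$. As $\Pic(V)$ is finitely generated, $H_1(V)$ is finite, with character group $\Pic(V)_\tor$. The same argument applies to $U$.
\end{proof}

Thus $H_1(U)$ is the group of line defects modulo screening, and $H_1(V)$ is its extension by flavor Wilson lines. Removing $R$ from $U$ is the B-model counterpart of removing the flavor locus from the link of the CY3~\cite{DGS,CHHT}.

As a check, take a web with 7-brane charges $n_j\in\Z^2$. Then $\Pic(U)$ is generated by the $e_j$, with relations $\sum_j(m\cdot n_j)e_j=0$ for $m\in\Z^2$. So $\Gamma^{(1)}$ is dual to $\Z^2/\sum_j\Z n_j$, which is the rule of~\cite{BS,ACKY}.

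\subsection{A subtlety in codimension one}\label{sec:fibers}

Reducible curves in codimension one affect $\Phi$. We show that, apart from two cases, they are all accounted for by the flavor curves $R_i$. Call a SW triple \emph{exceptional} if $U$ contains a compact irreducible curve $A$ such that
\begin{equation}\label{eq:exc}
\text{(a)}\ \ r\geq3,\ A^2=0,\ A\cdot\Sigma=2,\qquad\text{or}\qquad\text{(b)}\ \ r=5,\ \Sigma\sim2A .
\end{equation}
For any compact irreducible $A\subset U$ of arithmetic genus $g$, adjunction gives the sequence $0\to\cO_Y\to\cO_Y(A)\to\omega_A\to0$. Therefore
\begin{equation}\label{eq:dimA}
A^2=2g-2,\qquad\dim|A|=g .
\end{equation}
In case (a), $|A|$ cuts out a pencil of degree two on $\Sigma$. In case (b), $|A|$ maps $Y$ two-to-one onto $\PP^2$, and $\Sigma$ is the preimage of a conic. So a triple is never exceptional if $r=2$ or if $\Sigma$ is not hyperelliptic.

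\begin{lemma}\label{lem:fibers}
For $u$ outside a closed subset of $\CB$ of codimension at least two, the curve $\Sigma_u\cap V$ is reduced and non-empty. If the triple is not exceptional, the subset can be chosen so that this curve is also irreducible.
\end{lemma}

\begin{proof}
Write $\Sigma_u=\sum_jn_jA_j+(\text{curves in }R)$, where $A_j$ has arithmetic genus $g_j$ and degree $d_j=L\cdot A_j>0$. Then $\sum_jn_jd_j=2r-2$. Suppose that $\sum_jn_j\geq2$, so that every $d_j<2r-2$. We claim that
\begin{equation}\label{eq:gd}
2g_j\leq d_j .
\end{equation}
The Hodge index theorem gives $2g_j-2=A_j^2\leq d_j^2/(2r-2)<d_j$. It remains to exclude $2g_j=d_j+1$. In that case $g_j\geq1$, so $A_j$ moves, and $L-A_j$ has an effective representative that does not contain $A_j$. This representative has degree one on $A_j$, so $L|_{A_j}=\omega_{A_j}(p)$ for a smooth point $p$. By Riemann--Roch, $h^0(\omega_{A_j}(p))=h^0(\omega_{A_j})$. Then $p$ is a base point of $|L|$, contrary to Lemma~\ref{lem:system}.

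Fix the classes and multiplicities of all components. By~\eqref{eq:dimA} and~\eqref{eq:gd}, the curves of this type form a family of dimension at most
\begin{equation}
\sum_jg_j\leq\frac12\sum_jd_j\leq r-1 .
\end{equation}
The dimension can be $r-1$ only if $n_j=1$ and $d_j=2g_j$ for all $j$. In that case let $A$ be the $A_j$ of smallest degree $d$. Then $d$ is even, $d\leq r-1$ and $A^2=d-2$. If $d=2$ we are in case (a). If $d\geq4$, the inequalities
\begin{equation}
(d-2)(2r-2)\leq d^2\leq d(r-1)
\end{equation}
force $d=4$, $r=5$ and equality in the Hodge index theorem. Hence $L\sim2A$, which is case (b).

There are countably many types, and the locus where $\Sigma_u\cap V$ is non-reduced, or non-integral, is constructible. The lemma follows.
\end{proof}

\section{1-form and 2-group symmetries and the Mordell--Weil group}\label{sec:main}

We prove the general result in Section~\ref{sec:theorem} and specialize to toric CY3s in Section~\ref{sec:toric}. Examples follow in Sections~\ref{sec:extoric} and~\ref{sec:exnontoric}.

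\subsection{The Mordell--Weil group of the special geometry}\label{sec:theorem}

\begin{theorem}\label{thm:main}
Let $(Y,D,\Sigma)$ be a SW triple, and regard $\cE$ and $\Phi_\tor$ as subgroups of $\Jac(\Sigma)$.
\begin{enumerate}
\item[(i)] We have $\Phi_\nar=\Gamma^{(1)}$ and $\cE\subseteq\Phi_\tor$.
\item[(ii)] If the triple is not exceptional, restriction of line bundles gives an isomorphism
\begin{equation}\label{eq:MW}
L^\perp\Big/\Big(\bigoplus_a\Z D_a\oplus\bigoplus_i\Z R_i\Big)\ \cong\ \Phi .
\end{equation}
Moreover $\Phi_\tor=\cE$, and hence $\Phi_\tor/\Phi_\nar\cong\cF$.
\end{enumerate}
\end{theorem}

The curve $\Sigma_K$ need not have a rational point, so a section need not a priori be represented by a line bundle. We control this with the following known facts.
\begin{enumerate}
\item[(F1)] Let $\cS_B$ be the base change of $\cS$ to $\cO_B$. It is regular, and by Lemma~\ref{lem:fibers} its special fiber has a component of multiplicity one. Under these conditions Raynaud's theorem identifies the identity component of the N\'eron model with $\Pic^0_{\cS_B/\cO_B}$, which classifies line bundles of degree zero on every component of the geometric fibers~\cite[Theorem 9.5/4]{BLR}.
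\item[(F2)] For $T=K$ or $\cO_B$, a $T$-point of the relative Picard functor has an obstruction class in the Brauer group $\Br(T)$. This class is functorial in $T$, becomes zero on the curve, and vanishes if and only if the point comes from a line bundle~\cite[Proposition 8.1/4]{BLR}.
\item[(F3)] The group $\Br(\cO_B)$ embeds in $\Br(K)$ as the kernel of the residue map $\partial_B$ to $H^1(\C(B),\mathbb{Q}/\Z)$. Under an extension of discretely valued fields, the residue is restricted to the new residue field and multiplied by the ramification index. By purity, a class with zero residue at every $B\subset\C^r$ lies in $\Br(\C^r)$, which is zero~\cite{CTS}.
\item[(F4)] A divisor supported on the special fiber of $\cS_B$, and of degree zero on all its components, is a rational multiple of that fiber. This is Zariski's lemma~\cite[Theorem 9.1.23]{Liu}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
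Call a prime divisor of $\cS$ vertical if it does not dominate $\CB$. All fibers of $\pi$ are curves, so a vertical prime divisor dominates a prime divisor $B\subset\CB$. Every $B$ is the zero set of a polynomial, so $\pi^*B$ is principal.

(i) A torsion line bundle on $V$ restricts to a torsion section, whose value at $\Sigma$ is its restriction to $\Sigma$. Proposition~\ref{prop:E} thus gives $\cE\subseteq\Phi_\tor$. A torsion line bundle on $U$ has degree zero on every compact curve in $U$. By (F1) its section is narrow, so $\Gamma^{(1)}\subseteq\Phi_\nar$.

Conversely, let $\sigma$ be narrow of order $n$, with obstruction class $\alpha\in\Br(K)$. By (F1), $\sigma$ extends to a point of $\Pic^0_{\cS_B/\cO_B}$ for every $B$. By (F2), $\alpha$ lies in every $\Br(\cO_B)$. By (F3), $\alpha=0$, and the obstructions over the rings $\cO_B$ vanish as well.

So $\sigma$ is represented by a divisor on $\Sigma_K$ whose line bundle extends to each $\cS_B$ with degree zero on all fiber components. Take the closure of this divisor in $\cS$, and correct it by vertical divisors over the finitely many components of the discriminant. This gives a divisor $M$ on $\cS$ that represents $\sigma$ and has degree zero on all fiber components over every $B$.

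Since $n\sigma=0$, the divisor $nM$ is linearly equivalent to a vertical divisor. By (F4), the part of that divisor over $B$ is a rational multiple of $\pi^*B$. The multiple is an integer, because $\pi^*B$ has a component of multiplicity one. Hence $nM$ is principal. By~\eqref{eq:Pic}, $M$ comes from $\Pic(U)_\tor$, so $\sigma\in\Gamma^{(1)}$.

(ii) By Lemma~\ref{lem:fibers}, the fiber of $\cS_V$ over the generic point of any $B$ is geometrically integral. Thus $W_B=\pi^*B\cap\cS_V$ is a prime divisor of multiplicity one, and $\C(B)$ is algebraically closed in $\C(W_B)$.

The restriction $\Pic(\cS_V)\to\Pic(\Sigma_K)$ is onto, and its kernel is generated by the vertical prime divisors. These are the $W_B$, which are principal. With~\eqref{eq:Pic} we obtain
\begin{equation}\label{eq:PicV}
\Pic(V)\cong\Pic(\Sigma_K).
\end{equation}
Now let $\sigma\in\Phi$ have obstruction class $\alpha$. By (F2), $\alpha$ vanishes in the Brauer group of the function field of $\cS$. By (F3), $\partial_B\alpha$ restricts to zero in $H^1(\C(W_B),\mathbb{Q}/\Z)$. This restriction map is injective, because $\C(B)$ is algebraically closed in $\C(W_B)$. All residues of $\alpha$ therefore vanish, and $\alpha=0$.

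Hence $\Phi$ is the degree zero part of~\eqref{eq:PicV}, which is~\eqref{eq:MW}. Its torsion subgroup is $\Pic(V)_\tor=\cE$.
\end{proof}

\paragraph{Rank and monodromy.}
For a non-exceptional triple,~\eqref{eq:MW} gives
\begin{equation}
\rank\Phi=f-\rank\mathfrak{g}_F,\qquad f=\rank\Pic(U)-1 .
\end{equation}
For a web, $f$ is the number of 7-branes minus three, which is the number of its mass parameters. So the rank of $\Phi$ counts the abelian flavor factors.

Let $T_1,\dots,T_s$ generate the monodromy group on $\CB$, acting on $H_1(\Sigma)$. By the description of $\Phi_\tor$ in~\eqref{eq:Jac}, the equality $\Phi_\tor=\cE$ is equivalent to
\begin{equation}\label{eq:monodromy}
\Hom(\cE,U(1))\cong H_1(\Sigma)\Big/\sum_{j}(T_j-1)H_1(\Sigma).
\end{equation}
Thus $\cE$ is read off from the Smith normal form of the matrix $(T_1-1|\cdots|T_s-1)$. This is an intrinsic form of the relation between 2-groups and monodromy proposed in~\cite{TW}. It needs neither a parametrization of the masses nor prior knowledge of the flavor algebra.

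\subsection{Toric Calabi--Yau threefolds}\label{sec:toric}

We return to the curve~\eqref{eq:mirror}, with $r\geq2$. One kind of polygon hides part of its flavor symmetry. Suppose that the interior points are collinear, and place them on the horizontal axis. As shown in Appendix~\ref{app:toric}, we then have
\begin{equation}\label{eq:strip}
\cH=Q_+(x)\,y+P(x)+Q_-(x)\,y^{-1}.
\end{equation}
If neither $Q_+$ nor $Q_-$ is a monomial, we substitute $y\to y/Q_+$ and obtain
\begin{equation}\label{eq:HW}
\cH'=y+P(x)+Q_+(x)Q_-(x)\,y^{-1}.
\end{equation}
This is the Hanany--Witten move that brings all flavor branes of an $SU(r+1)$ web to one side. It does not change $\Sigma_K$, so it preserves $\Phi$ and $\Phi_\nar$. The new polygon meets the horizontal axis in the same interval, so it has the same interior points. Up to rescaling, every choice of its masses arises in this way.

We call a polygon \emph{reduced} if this replacement does not apply to it. The polygon of~\eqref{eq:HW} is reduced, so reduced polygons cover all toric theories with $r\geq2$.

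The coefficients along an edge form a polynomial in one variable. Its distinct roots are punctures $p$ of the mirror curve. Let $\mu_p$ be the multiplicity of the root and $n_p$ the primitive inward normal of the edge. Cut each edge into segments of lattice lengths $\mu_p$, in any order, and let $S$ be the set of their endpoints. Then $\Vertices\Delta\subseteq S\subseteq\partial\Delta$. We write $\Aff\cong\Z^3$ for the group of integral affine functions on $\Z^2$.

\begin{theorem}\label{thm:toric}
Let $\Delta$ be reduced, with $r\geq2$ interior points. At all masses,
\begin{equation}
\Phi\cong\Z^S/\Aff,\qquad\Phi_\tor\cong\cG(S),
\end{equation}
and $\Phi_\nar$ is the subgroup $\cG_u=\cG(\partial\Delta)$. The rank of $\Phi$ is minimal exactly when every edge polynomial has a single root. At all such masses, $\Phi$ is isomorphic to the divisor class group of $X_\Delta$, and the inclusion $\Phi_\nar\subset\Phi_\tor$ is the inclusion $\Gamma^{(1)}\subset\cE$ of~\eqref{eq:Mtheory}.
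\end{theorem}

We need the following lemma, proved in Appendix~\ref{app:toric}.

\begin{lemma}\label{lem:toric}
The mirror curves of such a polygon are the curves $\Sigma_u$ of a non-exceptional SW triple. The complement of $(\C^*)^2$ in $U$ consists of curves $e_{p,k}$ with $1\leq k\leq\mu_p$. Those with $k<\mu_p$ form $R$, while $e_p:=e_{p,\mu_p}$ meets $\Sigma$ once, at the puncture $p$. The order of $\chi^m$ along $e_{p,k}$ is $k\,(m\cdot n_p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The torus has trivial Picard group, and its units are the multiples of the monomials $\chi^m$. Lemma~\ref{lem:toric} and Theorem~\ref{thm:main} therefore give
\begin{equation}\label{eq:punctures}
\Phi=\Big\{\sum_pc_p\,p:\ \sum_pc_p=0\Big\}\Big/\Big\{\sum_p\mu_p(m\cdot n_p)\,p:\ m\in\Z^2\Big\}.
\end{equation}
To an integer function on $S$, assign the coefficients $c_p$ given by its increments along the counterclockwise segments. This maps $\Z^S$ onto the numerator, and the kernel consists of the constants. The segment of $p$ is the vector $\mu_pn_p$ rotated by a right angle, so the linear functions map onto the denominator. Hence $\Phi\cong\Z^S/\Aff$.

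A torsion element of this quotient is a rational affine function that is integral on $S$, taken modulo $\Aff$. These form $\cG(S)$. In terms of~\eqref{eq:punctures}, they are the $m\in\mathbb{Q}^2/\Z^2$ for which all $\mu_p(m\cdot n_p)$ are integers.

In the same way, $\Pic(U)_\tor$ consists of the $m$ for which $k(m\cdot n_p)$ is an integer for all $1\leq k\leq\mu_p$. This says that all $m\cdot n_p$ are integers, which defines the subgroup $\cG(\partial\Delta)$. By Theorem~\ref{thm:main} it is $\Phi_\nar$.

Finally, $\rank\Phi=|S|-3$ is minimal exactly when $S=\Vertices\Delta$. This case occurs, since each edge polynomial can be chosen as a power of a linear polynomial with prescribed first and last coefficients. The group $\Z^{\Vertices\Delta}/\Aff$ is the usual toric presentation of the class group of $X_\Delta$, and its torsion subgroup is $\cG(\Vertices\Delta)$.
\end{proof}

In particular, the M5-brane definition~\eqref{eq:defE} agrees with the M-theory definition~\eqref{eq:Mtheory}, and the toric result does not rest on the identifications of Section~\ref{sec:charges}. We also see when the prescription of~\cite{TW} gives the symmetry of the SCFT. For a reduced polygon, $\cG_{um}=\cE$ if and only if $v_1,v_2,v_3$ generate the same affine lattice as the vertices.

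\subsection{Examples: Toric cases}\label{sec:extoric}

\subsubsection{$SU(N)_k$}

For $N\geq3$ and $0\leq k\leq N$ the curve is
\begin{equation}
y+1+u_1x+\dots+u_{N-1}x^{N-1}+x^N+q\,x^{N-k}y^{-1}=0 .
\end{equation}
If $k<N$, the vertices are $(0,0)$, $(N,0)$, $(0,1)$ and $(N-k,-1)$, and all edges have length one. Hence
\begin{equation}
\Phi\cong\Z\oplus\Z_{\gcd(N,k)}
\end{equation}
for every $q\neq0$, and all torsion sections are narrow. For $SU(3)_0$ the torsion is the group $\Z_3$ found in~\cite{TW}.

If $k=N$, the polygon is the triangle with vertices $(0,\pm1)$ and $(N,0)$. The edge polynomial $y+1+q/y$ has a double root at $q=1/4$. There $\Phi$ changes from $\Z\oplus\Z_N$ to $\Z_{2N}$, and~\eqref{eq:SES} reads
\begin{equation}
0\to\Z_N\to\Z_{2N}\to\Z_2\to0 .
\end{equation}
This is non-split exactly when $N$ is even, in agreement with~\cite[Table 1]{ABOS}.

\subsubsection{$SU(2)_0\times SU(2)_0$}

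The polygon used in~\cite{TW} has vertices $(-2,1)$, $(1,1)$, $(0,-1)$ and $(-1,-1)$. It displays a flavor algebra $\mathfrak{su}(3)$, and the choice of masses in~\cite{TW} gives $\cG_{um}=\Z_6$, a split extension.

This polygon is not reduced. The move~\eqref{eq:HW} gives the triangle with vertices $(0,1)$, $(-3,-1)$ and $(1,-1)$, which displays the known enhancement to $\mathfrak{su}(4)$~\cite{BRZ}. At the massless point, Theorem~\ref{thm:toric} gives $\Phi\cong\Z_8$ and the non-split sequence
\begin{equation}
0\to\Z_2\to\Z_8\to\Z_4\to0,
\end{equation}
with flavor group $PSU(4)$. No choice of $v_1,v_2,v_3$ in the original polygon gives this group, since every triangle in it has normalized area less than 8.

The generator can be checked by hand. The massless curve is
\begin{equation}
y^2+(u_1x^{-1}+u_2)\,y+x^{-3}(x-1)^4=0,
\end{equation}
or equivalently $w^2=x^2(u_1+u_2x)^2-4x(x-1)^4$. Let $p_0$ and $p_\infty$ be the Weierstrass points over $x=0$ and $x=\infty$, and let $p_1$ be the point $(x,y)=(1,0)$. Then
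\begin{equation}
\dv x=2p_0-2p_\infty,\qquad\dv y=4p_1-3p_0-p_\infty .
\end{equation}
For $\sigma=p_1-p_0$ we get $4\sigma=p_\infty-p_0$, which has order two. So $\sigma$ has order eight.

\subsubsection{$T_N$}

For $N\geq4$, the triangle with vertices $(0,0)$, $(N,0)$ and $(0,N)$ is reduced. At the massless point $\Phi\cong\Z_N\times\Z_N$ and $\Phi_\nar=0$. There is no 1-form symmetry, and the flavor group is $SU(N)^3/(\Z_N\times\Z_N)$.

\subsection{Examples: A non-toric series}\label{sec:exnontoric}

For $r\geq2$, let $Y$ be the minimal resolution of the double cover of the Hirzebruch surface $\mathbb{F}_{r-1}$ given by
\begin{equation}\label{eq:Dseries}
w^2=x\,z\,\big((x-1)z+x^{r+2}\big).
\end{equation}
Here $x$ is the base coordinate and $z$ is the fiber coordinate of $\cO(r-1)$. The SW curves are
\begin{equation}
z=u_1+u_2x+\dots+u_rx^{r-1},
\end{equation}
and the general one is smooth of genus $r$.

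Near $x=\infty$, put $x=1/t$, $z=\zeta t^{1-r}$ and $w=\omega t^{-r-1}$. The equation becomes $\omega^2=t^2(1-t)\zeta^2+\zeta$. From the two charts one sees that the only singular point of the double cover is $x=z=w=0$, of type $D_{2r+6}$. The form $dx\wedge dz/w$ has no zeros and has a simple pole along the irreducible nodal curve $D=\{z=\infty\}$, for which $D^2=2-2r$.

Let $F$ be the class of the conics $x=\text{const}$. Then $\Sigma\sim D+(r-1)F$. The only singular conic lies over $x=0$. It consists of the $2r+6$ exceptional curves and a curve $e$ of multiplicity two, with $e\cdot D=e\cdot\Sigma=1$. So $\Pic(Y)$ has rank $2r+8$, and we have a SW triple with
\begin{equation}
\mathfrak{g}_F=\mathfrak{so}(4r+12).
\end{equation}
These are the rank and the flavor algebra of the UV completion of $Sp(r)$ with $2r+5$ flavors~\cite{BZ}.

The triple is not exceptional. Case (b) is excluded by $e\cdot\Sigma=1$. In case (a) we would have $(r-1)A\cdot F=2$ with $r\geq3$. Then $A$ would be a section of the conic bundle, hence smooth and rational, contrary to~\eqref{eq:dimA}.

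Since $e\cdot D=1$, the group $\Pic(U)=\Pic(Y)/\Z D$ is torsion free, so $\Gamma^{(1)}=0$. Since $L$ is primitive, the lattice $L^\perp$ has discriminant $2r-2$. Its sublattice generated by $D$ and the $R_i$ has the same rank and discriminant $4(2r-2)$. By~\eqref{eq:MW},
\begin{equation}
\Phi=\cE\cong\cF\cong\Z_2\qquad\text{for every }r\geq2 .
\end{equation}
The non-zero section is visible in~\eqref{eq:Dseries}. On $\Sigma_u$ the three factors have degrees $1$, $r-1$ and $r+2$ in $x$, and the unique factor of even degree defines a 2-torsion point of the Jacobian.

\section{A counterexample and bounds on the torsion}\label{sec:limits}

In Section~\ref{sec:counter} we show that the hypotheses of our theorems cannot simply be dropped. In Section~\ref{sec:bounds} we answer, for toric theories, a question raised in~\cite{TW}.

\subsection{An exceptional web of rank five}\label{sec:counter}

Start from the rank-2 theory of $\C^3/\Z_5$ with mirror curve
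\begin{equation}
y+P(x)+x^5y^{-1}=0,\qquad P=1+u_1x+u_2x^2 .
\end{equation}
Let $(Y,D,A)$ be its SW triple. The polygon is a triangle with edges of length one, so $R$ is empty and $\Pic(U)_\tor\cong\Z_5$.

The system $|A|$ defines a map $Y\to\PP^2$ of degree two, which restricts to the hyperelliptic map of each smooth mirror curve $w^2=P^2-4x^5$. The puncture $p$ over $x=\infty$ is a Weierstrass point. As $u$ varies it sweeps out the curve $e_p$, by~\eqref{eq:chart}. Hence the covering involution fixes $e_p$ pointwise.

Now let $\Sigma$ be a general member of $|2A|$. Then $(Y,D,\Sigma)$ is a SW triple with $r=5$, exceptional of type (b). It describes the web with the same three 7-branes and with two 5-branes ending on each. This web has no mass parameters. The surface is unchanged, so Proposition~\ref{prop:E} gives
\begin{equation}
\cE=\Gamma^{(1)}\cong\Z_5 .
\end{equation}
Since $\dim|2A|=5$, every member of $|2A|$ is the preimage of a conic. The general $\Sigma_u$ is therefore hyperelliptic, and it meets $e_p$ in two distinct Weierstrass points $p_1$ and $p_2$. The class $p_1-p_2$ has order exactly two, so it is unchanged when monodromy exchanges the two points. It defines a rational section, and
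\begin{equation}
\Phi_\tor\supseteq\Z_{10}\supsetneq\cE .
\end{equation}
By Theorem~\ref{thm:main}, the extra section is not narrow. Thus the first statement of~\eqref{eq:conj} fails for this web, unless the theory has a non-abelian flavor symmetry that its 7-branes do not carry.

We also note that $r\geq2$ is needed in Theorem~\ref{thm:toric}. The pencils $(1+x+y)^3+uxy$ and $1+x^3+y^3+uxy$ have the same polygon. Their Mordell--Weil groups are $\Z_3$ and $\Z_3\times\Z_3$~\cite{MP}. In rank one, minimizing the rank of $\Phi$ therefore does not determine its torsion.

\subsection{Sharp bounds for toric theories}\label{sec:bounds}

It was suggested in~\cite{TW} that bounds on Mordell--Weil torsion, in the spirit of Mazur's theorem, should constrain 2-groups. For toric theories of rank $r\geq2$, Theorem~\ref{thm:toric} gives at all masses
\begin{equation}\label{eq:bounds}
|\Phi_\tor|\leq4r+4,\qquad|\Phi_\nar|\leq2r+1 .
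\end{equation}
Let $b=|\partial\Delta|$. By Pick's formula the normalized area of $\Delta$ is $2r+b-2$. Applying the same formula in the lattice $\langle S\rangle$ gives
\begin{equation}
|\cG(S)|\,(|S|-2)\leq2r+b-2 .
\end{equation}
Scott's inequality~\cite{Scott} states that $b\leq2r+6$ for $r\geq2$, which gives the first bound. Taking $S=\partial\Delta$ gives $|\Phi_\nar|\leq1+2r/(b-2)$, and hence the second.

Both bounds are attained for every $r$. The first is attained at the massless point of the triangle $(0,0)$, $(2r+2,0)$, $(0,2)$. The second is attained by the triangle $(0,0)$, $(0,1)$, $(2r+1,-1)$.

\section{Conclusion and discussion}\label{sec:conclusion}

For every non-exceptional SW triple we have identified the sequence~\eqref{eq:SES} with
\begin{equation}
0\to\Phi_\nar\to\Phi_\tor\to\Phi_\tor/\Phi_\nar\to0,
\end{equation}
and we have computed the whole group $\Phi$. This proves the conjecture of~\cite{TW} for all toric CY3s of rank at least two. The identification of the 1-form symmetry holds for the exceptional triples as well.

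We have not treated all 5D SCFTs. Our arguments need the special geometry to be the Jacobian fibration of a SW triple. They do not cover Prym varieties, webs with frozen orientifold planes, or masses at which the general curve is reducible. In particular, we make no claim about the $G_2$ and $F_4$ examples of~\cite{TW}. For non-toric webs, our theorem refers to the 7-brane flavor algebra at the given masses, and we have not shown that minimizing the rank of $\Phi$ selects the conformal point.

It remains to interpret the extra sections of exceptional triples. Their additional reducible fibers describe a web splitting into subwebs along a divisor of the CB. This suggests a symmetry that acts on the Higgs branch and is not carried by the 7-branes, but we have not established this.

\appendix

\section{The linear system of Seiberg--Witten curves}\label{app:system}

Here we prove Lemma~\ref{lem:system}. We have $H^1(\cO_Y)=0$ and an exact sequence
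\begin{equation}
0\to\cO_Y\to L\to\omega_\Sigma\to0 .
\end{equation}
So $h^0(L)=r+1$. Since $\omega_\Sigma$ is base point free, so is $L$. Let $\phi:Y\to\PP^r$ be the associated morphism. The curves it contracts are the $D_a$ and the $R_i$.

From $H^1(K_Y)=0$ we get $H^0(\cO_D)=\C$. The section defining $\Sigma$ trivializes $L|_D$, so restriction to $D$ is a non-zero linear form $\epsilon$ on $H^0(L)$. Hence $\phi(D)$ is a point $p_\infty$, and
\begin{equation}
\CB=\{s\in H^0(L):\ \epsilon(s)=1\}\cong\C^r .
\end{equation}
The fiber of $\cS$ over $x\in U$ is cut out of $\CB$ by the linear condition $s(x)=0$. It is an affine space of dimension $r-1$ if $\phi(x)\neq p_\infty$, and it is empty otherwise. So $\cS$ is an affine bundle over $U\setminus\phi^{-1}(p_\infty)$. To see that the removed set is finite, we must show that no connected component $R'$ of $R$ maps to $p_\infty$.

If $r=2$, then $\phi:Y\to\PP^2$ has degree two. Suppose that $R'$ and $D$ lie in the same fiber. They are distinct connected components of it, so near $R'$ the map $\phi$ is a proper map of degree one onto a small ball. Such a map is a composition of blow-ups and must contract a $(-1)$-curve. But $R'$ contains none.

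If $r\geq3$, let $\Theta$ be the fundamental cycle of $R'$. It is the smallest non-zero effective divisor on $R'$ with $\Theta\cdot R_i\leq0$ for all $i$, and $\Theta^2=-2$. We claim that $L-\Theta$ is nef. For a contracted curve $A$, we have $(L-\Theta)\cdot A=-\Theta\cdot A\geq0$. For any other irreducible curve $A$, choose a member of $|L|$ that contains $R'$ but not $A$. Its part supported on $R'$ has non-positive degree on each $R_i$, so it contains $\Theta$. Hence $(L-\Theta)\cdot A\geq0$.

Since $(L-\Theta)^2=2r-4>0$, Kawamata--Viehweg vanishing~\cite{Laz} gives
\begin{equation}
H^1(L-\Theta-D)=H^1(K_Y+L-\Theta)=0 .
\end{equation}
So some section of $L$ vanishes on $R'$ but not on $D$, and $\phi(R')\neq p_\infty$. \qed

\section{Surfaces for toric mirror curves}\label{app:toric}

Here we prove~\eqref{eq:strip} and Lemma~\ref{lem:toric}.

\paragraph{Two lattice facts.}
By Pick's formula, a lattice triangle with base of length one and height $h\geq2$ contains a lattice point at height strictly between $0$ and $h$.

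First take the base on an edge of $\Delta$, and take as apex an interior point closest to that edge. The new point would be interior and closer. So every edge has an interior point at distance one.

Next suppose that the interior points are collinear, and take two adjacent ones as the base. An apex in $\Delta$ at distance at least two would give an interior point off their line. So $\Delta$ lies within distance one of that line, which gives~\eqref{eq:strip}.

\paragraph{Construction of the triple.}
Take a smooth toric surface whose fan refines the normal fan of $\Delta$. The mirror curve belongs to a nef and big class and meets the toric boundary only at the punctures. Near a puncture of multiplicity $\mu$, choose coordinates $(t,y)$ in which $y$ is a monomial and the boundary is $y=0$. Up to a monomial factor,
\begin{equation}
\cH=t^\mu c(t)+y\,h(t)+O(y^2),\qquad c(0)\neq0 .
\end{equation}
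By the first lattice fact, $h(0)$ is a non-constant function of $u$. So the general curve is smooth at the punctures. It is smooth in the torus by Bertini's theorem, it is connected because its class is nef and big, and it has genus $r$ by adjunction.

Blow up $\mu$ times over the puncture, each time on the strict transform of the boundary. This gives a chain of curves $e_{p,1},\dots,e_{p,\mu}$, and $y$ vanishes to order $k$ along $e_{p,k}$. All but the last are $(-2)$-curves disjoint from the strict transform $D$ of the boundary, and $D$ is anticanonical. In the last chart we have $y=t^\mu w$ and
\begin{equation}\label{eq:chart}
\cH=t^\mu\big(c(0)+h(0)\,w+O(t)\big).
\end{equation}
So the strict transform $\Sigma$ of a general curve misses $D=\{w=0\}$ and meets $e_p=\{t=0\}$ once. Since the curve has a single branch at $p$, it meets no other $e_{p,k}$. The polynomials $\cH$ with the given masses span a space of dimension $r+1$, which must be all of $H^0(L)$. It is spanned by one such polynomial together with the interior monomials.

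\paragraph{Curves of degree zero.}
Suppose that a curve of $L$-degree zero meets the torus. All ratios of sections of $L$ are constant on it. So the interior points are collinear, the curve is $x=c$ for some $c\neq0$, and~\eqref{eq:strip} gives $Q_+(c)=Q_-(c)=0$. This is impossible for a reduced polygon. Hence $(Y,D,\Sigma)$ is a SW triple, and $R$ consists of the $e_{p,k}$ with $k<\mu_p$.

\paragraph{The triple is not exceptional.}
Case (b) is excluded by $\Sigma\cdot e_p=1$. In case (a), the pencil $|A|$ is base point free, so we may take $A$ smooth of genus one. It meets the torus, and $h^0(L|_A)=2$. Any three interior monomials are thus linearly dependent on $A$.

Since $r\geq3$, the interior points contain either a unimodular triangle or three consecutive points on a line. In suitable torus coordinates, $A$ then satisfies a non-trivial equation $\alpha+\beta x+\gamma y=0$ or $\alpha+\beta x+\gamma x^2=0$. In both cases $A$ is rational, a contradiction. \qed

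\begin{thebibliography}{99}
\small
\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett, \emph{Generalized global symmetries}, arXiv:1412.5148.
\bibitem{MSW} D.~R.~Morrison, S.~Sch\"afer-Nameki and B.~Willett, \emph{Higher-form symmetries in 5d}, arXiv:2005.12296.
\bibitem{ADGH} F.~Albertini, M.~Del Zotto, I.~Garc\'ia Etxebarria and S.~S.~Hosseini, \emph{Higher form symmetries and M-theory}, arXiv:2005.12831.
\bibitem{BS} L.~Bhardwaj and S.~Sch\"afer-Nameki, \emph{Higher-form symmetries of 6d and 5d theories}, arXiv:2008.09600.
\bibitem{ABOS} F.~Apruzzi, L.~Bhardwaj, J.~Oh and S.~Sch\"afer-Nameki, \emph{The global form of flavor symmetries and 2-group symmetries in 5d SCFTs}, arXiv:2105.08724.
\bibitem{DGS} M.~Del Zotto, I.~Garc\'ia Etxebarria and S.~Sch\"afer-Nameki, \emph{2-group symmetries and M-theory}, arXiv:2203.10097.
\bibitem{CHHT} M.~Cveti\v{c}, J.~J.~Heckman, M.~H\"ubner and E.~Torres, \emph{0-form, 1-form and 2-group symmetries via cutting and gluing of orbifolds}, arXiv:2203.10102.
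\bibitem{CCHM} V.~Chakrabhavi, M.~Cveti\v{c}, J.~J.~Heckman and S.~Meynet, \emph{Quiver approach to symmetry theories}, arXiv:2605.30354.
\bibitem{HM} W.~Harding and N.~Mekareeya, \emph{Generalised global symmetries in 5d $\mathcal{N}=1$ theories from the blow-up equations}, arXiv:2607.06663.
\bibitem{ACKY} M.~Akhond, F.~Carta, S.-S.~Kim and F.~Yagi, \emph{5-brane webs and generalised symmetries}, arXiv:2611.06794.
\bibitem{CM1} C.~Closset and H.~Magureanu, \emph{The $U$-plane of rank-one 4d $\mathcal{N}=2$ KK theories}, arXiv:2107.03509.
\bibitem{CM2} C.~Closset and H.~Magureanu, \emph{Reading between the rational sections: Global structures of 4d $\mathcal{N}=2$ KK theories}, arXiv:2308.10225.
\bibitem{CC} M.~Caorsi and S.~Cecotti, \emph{Special arithmetic of flavor}, arXiv:1803.00531.
\bibitem{Cecotti} S.~Cecotti, \emph{The Weil correspondence and universal special geometry}, arXiv:2404.16316.
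\bibitem{TW} J.~Tian and X.~Wang, \emph{Higher form and higher group symmetries via mirror symmetry}, arXiv:2503.09967.
\bibitem{FLNS} B.~Filoche, K.~Lee, M.~Najjar and X.~Sun, \emph{Elliptic loci and global variants of Seiberg-Witten theories at higher-ranks}, arXiv:2612.27259.
\bibitem{Woolf} M.~Woolf, \emph{Mordell-Weil groups of linear systems and the Hitchin fibration}, arXiv:1706.09515.
\bibitem{FM} V.~V.~Fock and A.~Marshakov, \emph{Loop groups, clusters, dimers and integrable systems}, arXiv:1401.1606.
\bibitem{GI} T.~George and G.~Inchiostro, \emph{The cluster modular group of the dimer model}, arXiv:1909.12896.
\bibitem{AHK} O.~Aharony, A.~Hanany and B.~Kol, \emph{Webs of $(p,q)$ 5-branes, five dimensional field theories and grid diagrams}, arXiv:hep-th/9710116.
\bibitem{BBT} F.~Benini, S.~Benvenuti and Y.~Tachikawa, \emph{Webs of five-branes and $\mathcal{N}=2$ superconformal field theories}, arXiv:0906.0359.
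\bibitem{AAB} V.~Alexeev, H.~Arg\"uz and P.~Bousseau, \emph{Non-toric brane webs, Calabi-Yau 3-folds, and 5d SCFTs}, arXiv:2410.04714.
\bibitem{HY} M.~Henningson and P.~Yi, \emph{Four-dimensional BPS spectra via M-theory}, arXiv:hep-th/9707251.
\bibitem{Mikhailov} A.~Mikhailov, \emph{BPS states and minimal surfaces}, arXiv:hep-th/9708068.
\bibitem{DHIK} O.~DeWolfe, A.~Hanany, A.~Iqbal and E.~Katz, \emph{Five-branes, seven-branes and five-dimensional $E_n$ field theories}, arXiv:hep-th/9902179.
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer (2004).
\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer (1990).
\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck Group}, Springer (2021).
\bibitem{Liu} Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press (2002).
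\bibitem{BRZ} O.~Bergman, D.~Rodr\'iguez-G\'omez and G.~Zafrir, \emph{5-brane webs, symmetry enhancement, and duality in 5d supersymmetric gauge theory}, arXiv:1311.4199.
\bibitem{BZ} O.~Bergman and G.~Zafrir, \emph{5d fixed points from brane webs and O7-planes}, arXiv:1507.03860.
\bibitem{MP} R.~Miranda and U.~Persson, \emph{On extremal rational elliptic surfaces}, Math.\ Z.\ \textbf{193} (1986) 537.
\bibitem{Scott} P.~R.~Scott, \emph{On convex lattice polygons}, Bull.\ Austral.\ Math.\ Soc.\ \textbf{15} (1976) 395.
\end{thebibliography}

\end{document}
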